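\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1}}:}
\DeclareMathOperator{\Law}{Law}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{result*}{Main result}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp and uniform-in-time lattice approximation of\\
Fokker-Planck equations with tilted periodic potential}
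\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For small diffusivity $\nu^2$, the solution of a Fokker-Planck equation with tilted periodic potential is close to a superposition of local equilibria whose masses obey a lattice equation. We prove this in $L^1$, for all times and arbitrary initial measures. After a short initial layer the error is of order $\tau|\ln\nu|$, where $\tau$ is the exponentially small Kramers rate. For a scalar state variable and one well per period the lattice equation is explicit, no translation invariant master equation achieves a better order, and we determine how close the tilt may come to its critical value. The upper bound extends to state variables of any dimension and to any number of wells per period.
\end{abstract}

\noindent Keywords: \emph{tilted periodic potential, metastability, master equation, uniform error bounds}\\
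MSC (2020): 35Q84, 35B25, 35B40, 60J60, 60K15

{\scriptsize\tableofcontents}

\section{Introduction}

This paper is concerned with the drift-diffusion equation
\begin{equation}\label{PDE}
\tau\big(\partial_t\varrho-\Delta_x\varrho\big)=\nu^2\Delta_p\varrho+\nabla_p\cdot\big(\varrho\,\nabla V\big),
\qquad V(p)=H(p)-\sigma\cdot p,
\end{equation}
where $x\in\R^n$ is a position and $p\in\R^d$ an internal state. The potential $H$ is smooth and $L\Z^d$-periodic, $\sigma$ is a constant force, and $\varrho(0)$ is an arbitrary probability measure on $\R^n\times\R^d$. The solution is the law of a particle whose position is a Brownian motion and whose state solves
\begin{equation}\label{SDE}
\dd X_t=-\tau^{-1}\nabla V(X_t)\dd t+\sqrt{2\nu^2/\tau}\dd W_t .
\end{equation}
For small $\nu$ the state rests near the local minima $P_j$ of $V$ and occasionally hops between them. If $\tau$ is adapted to the hopping rate, one expects a master equation for the masses in the wells.

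Herrmann and Niethammer \cite{HN18} justified this for $d=1$, one well per period, a fixed subcritical tilt $\sigma>0$, and initial data of bounded energy and variance. Their Theorem~11 compares the masses $m=(m_j)$ in the wells with the solution $\breve m$ of a lattice equation and states
\begin{equation}\label{HN}
\int_0^T\|m(t)-\breve m(t)\|\dd t\le C\nu^2(1+T^2).
\end{equation}
They also observe that a refined choice of $\tau$ replaces $\nu^2$ by $e^{-\sigma L/\nu^2}+\tau^{1/2}\nu^{-2}$. Here and below $\|\cdot\|$ is the total variation norm, that is the $L^1$-norm for densities, with respect to all of the variables $x$, $p$, $j$ that are present. We replace \eqref{HN} by an estimate for the whole density which holds pointwise in time, does not deteriorate as $t\to\infty$, and has the optimal order.

Related work falls into two groups. The first consists of limit theorems. Landim and Seo \cite{LS19} treat diffusions on the circle, Landim and Maura \cite{LM25} identify the limit chains on all metastable time scales for periodic coefficients on the line, and Kim and Lee \cite{KL26} allow non-periodic potentials on the line. For confining potentials in several dimensions, Lee \cite{Lee24} proves convergence in total variation. These theorems concern one time scale at a time and do not give a rate. The second group provides estimates that are uniform in time, but for finitely many wells. Michel and Zworski \cite{MZ17} obtain an exponentially small error for confining potentials with wells of equal depth, and Berglund \cite{Ber23} reduces metastable chains in discrete time to finite ones; see also the couplings in \cite{KS19}. These arguments use a finite cluster of small eigenvalues. For \eqref{PDE} there is no such cluster and no equilibrium, and the mass keeps spreading over more and more wells. A formal derivation of master equations from Bloch bands, also for $d>1$, is given in \cite{CJ13}.

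\subsection{Lattice models on unbounded time intervals}

We consider two settings. The first is that of \cite{HN18}, where negative tilts can be reduced to positive ones by reflection.

\begin{assumption}[one well per period]\label{A1}
We have $d=1$, the function $H'$ is unimodal on each period, and $H''$ vanishes only where $H'$ attains its minimum $\sigma_*$ or its maximum $\sigma^*$. The tilt satisfies $0\le\sigma<\sigma^*$.
\end{assumption}

In this case $V$ has minima $P_j=P_0+jL$ and maxima $Q_j=Q_0+jL$ with $P_0<Q_0<P_1$, and $h:=V(Q_0)-V(P_0)$ is the lower of the two barriers. We put
\[
J_j:=(Q_{j-1},Q_j],\qquad \gamma:=e^{-V/\nu^2},\qquad
\gamma_j:=\frac{\ind_{J_j}\gamma}{\int_{J_j}\gamma\dd p},\qquad
\kappa:=e^{-\sigma L/\nu^2},\qquad \eta:=\int_{P_0}^{P_1}\frac{\dd p}{\gamma},
\]
and use the weights from \cite{HN18}. These are determined by $\phi_{j+1}(p+L)=\phi_j(p)$ and by
\[
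\phi_1(p)=\frac1\eta\int_{P_0}^p\frac{\dd q}{\gamma(q)},\qquad \phi_0=1-\phi_1,\qquad
\phi_j=0\quad(j\ne0,1)\qquad\text{on }[P_0,P_1].
\]
The partial masses are $m_j:=\int_{J_j}\varrho\dd p$ and the substitute masses are $\widetilde m_j:=\int\phi_j\varrho\dd p$. We define the time scale $\tau$ and the \emph{overlap} $\eps$ by
\begin{equation}\label{tau}
\mu:=\int_\R\phi_0\gamma\dd p,\qquad \tau:=\frac{\nu^2}{\mu\eta},\qquad
\eps:=\frac1\mu\int_\R\phi_0\phi_1\gamma\dd p,
\end{equation}
and the lattice model is
\begin{equation}\label{lattice}
\partial_t\breve m_j-\Delta_x\breve m_j=(A\breve m)_j:=\breve m_{j-1}-(1+\kappa)\breve m_j+\kappa\,\breve m_{j+1},
\qquad \breve m(0)=\widetilde m(0).
\end{equation}
For fixed $\sigma$, the number $\tau$ equals the Kramers rate up to a factor $1+O(\nu^2)$. Its precise value matters for large times, because \eqref{lattice} has to reproduce the mean velocity of \eqref{SDE} exactly.

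The second setting contains the first.

\begin{assumption}[general periodic landscapes]\label{A2}
We have $d\ge1$, the function $V$ has a local minimum, and all its critical points are non-degenerate. There is a smooth periodic function $\Phi$ with $\nabla\Phi\cdot\nabla V>0$ wherever $\nabla V\neq0$.
\end{assumption}

The last condition expresses subcriticality, as it prevents gradient trajectories from running off to infinity. For $d=1$ it follows from the other conditions: take $\Phi'=wV'$ with a periodic $w>0$ such that $wV'$ has mean zero. For any $d$ it holds if $H$ is a Morse function and $\sigma$ is small: take $\Phi=H-\sigma\cdot\Theta$ with a periodic vector field $\Theta$ whose derivative is the identity near the critical points of $H$. Nothing is assumed about the number or the depths of the wells.

\begin{result*}
The following statements hold for small $\nu$.
\begin{enumerate}
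\item Under Assumption \ref{A1} with fixed $\sigma$, every solution of \eqref{PDE} satisfies
\begin{equation}\label{main}
\Big\|\varrho(t)-\sum_j\breve m_j(t)\,\gamma_j\Big\|\le C\tau|\ln\nu|+C\exp\Big(-\frac{c\,t}{\tau|\ln\nu|}\Big)
\qquad\text{for all }t\ge0,
\end{equation}
with constants $C,c>0$ that depend only on $H$ and $\sigma$.
\item In this setting no translation invariant master equation approximates the partial masses with a better order than $\tau|\ln\nu|$, not even after averaging in time with weight $e^{-t}$.
\item If the maximum of $H'$ is non-degenerate, the optimal error for the partial masses is of order $e^{-h/\nu^2}\ln(2+h/\nu^2)$, uniformly in $0\le\sigma<\sigma^*$. It tends to zero if and only if $(\sigma^*-\sigma)\nu^{-4/3}\to\infty$.
\item Under Assumption \ref{A2} there are local equilibria and one master equation on the set of all wells for which \eqref{main} holds, where $\tau$ is now the largest escape rate from a well.
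\end{enumerate}
\end{result*}

The precise statements are Corollary \ref{Cor:density}, Theorem \ref{Thm:sharp} and Theorem \ref{Thm:general}. In the fourth part a single equation covers all metastable time scales. Its rates are given by a convergent series and are identified, up to a relative error $O(\tau|\ln\nu|)$ for each well, with certain flux integrals. We determine the exponential order of the escape rates but not their prefactors, and we prove lower error bounds only for $d=1$.

\subsection{Renewal structure and outline of the proof}

The argument in \cite{HN18} controls the error by the Wasserstein dissipation. It loses a square root of $\tau$, and Duhamel's principle lets the error accumulate in time. Our proof is probabilistic and has three steps.
\begin{enumerate}
\item \underline{\emph{Exact decomposition}}: We split the dynamics into resting phases of exactly exponential duration and short delays. For $d=1$ this comes from a factorization of Hill's discriminant (\S\ref{S:hop}), and in general from a differential inequality for the local equilibria and a Doeblin condition (\S\ref{S:equi}).
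\item \underline{\emph{Delays do not accumulate}}: The mean delay is absorbed into the rates. What remains is a time shift of order $\eps\sqrt t$, while the number of hops fluctuates by $\sqrt t$. Lemma \ref{Lem:Poisson} turns this into a bound of order $\eps$, which applies even if the hops depend on the delays.
\item \underline{\emph{An obstruction to better models}}: The resolvent of every random walk satisfies a quadratic inequality, and the masses violate it by an amount of order $\eps$ (\S\ref{S:bounds}).
\end{enumerate}

Several ingredients are known. The description of \eqref{SDE} by a renewal process is used in \cite{LKSG01,R02}, and the scale $\nu^{4/3}$ corresponds to the critical scaling of the effective diffusivity in \cite{R02}. The independence of duration and direction of a hop is the cycle symmetry of \cite{GJJ13}, and sums of exponential variables represent diffusion hitting times in \cite{Ken80}. Poisson approximations of renewal processes are obtained by Stein's method in \cite{BG96,Erh04}, and \cite{Erh04} also extracts an exponential component from the waiting times. In \S\ref{S:general} we borrow from the quasi-stationary approach to jump models \cite{LLLP12,DLLN16}, from models based on committor functions \cite{SS13}, from the soft killing in \cite{BG16}, and from the splitting technique \cite{Num84}.

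\section{Analysis for a scalar state variable}\label{S:scalar}

We denote by $C,c$ positive constants that are independent of $\nu$, $t$ and the initial data, and $f\asymp g$ means $cg\le f\le Cg$. Unless Assumption \ref{A1} is mentioned, $H$ is in this section any smooth $L$-periodic function on $\R$, the parameters $\sigma\ge0$ and $\nu>0$ are arbitrary, and so are the points $P_0<Q_0<P_0+L$. The time scale is always given by \eqref{tau}. We also need
\[
\beta:=\min\{\phi_0(Q_0),\phi_1(Q_0)\},\qquad \eps_+:=\frac1\mu\int_{Q_0}^{P_1}\phi_0\gamma\dd p .
\]

\subsection{Preliminaries}\label{S:prelim}

If $\varrho(0)$ is a Dirac mass at $(x_0,p_0)$, then $\varrho$, all masses, and the solution of the lattice model are products of the heat kernel centered at $x_0$ and the corresponding quantities without $x$. General solutions are superpositions of these. It is therefore enough, here and in \S\ref{S:general}, to prove the upper bounds without the variable $x$ and for a deterministic initial state.

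Let $\pi_k(s):=e^{-s}s^k/k!$ for $s\ge0$ and $\pi_k(s):=0$ for $s<0$. The next lemma is the source of all uniformity in time.

\begin{lemma}[Poisson weights with delays]\label{Lem:Poisson}
Let $R_1,R_2,\ldots\ge0$ be independent and identically distributed, and put $r_1:=\E R_1$, $r_2:=(\E R_1^2)^{1/2}<\infty$, and $D_k:=R_1+\ldots+R_k$. For $t\ge0$ and $s:=t/(1+r_1)$ we have
\[
\sum_{k\ge0}\E\big(\pi_k(s)-\pi_k(t-D_k)\big)_+\le5r_2 .
\]
\end{lemma}

\begin{proof}
The sum is at most $1$ and vanishes for $t=0$, so we assume $r_2\le1/5$ and $t>0$. Let $N$ be an independent Poisson variable with mean $s$ and put $U:=r_1s-D_N$. Then $t-D_N=s+U$, and the sum equals $\E(1-\Xi)_+$ with $\Xi:=\pi_N(s+U)/\pi_N(s)$. Both $-U$ and $N-s-U=\sum_{k\le N}(1+R_k)-t$ are centered compound Poisson variables, whence
\[
\E U^2=s\,r_2^2,\qquad \E(N-s-U)^2=s\,\E(1+R_1)^2\le s(1+r_2)^2 .
\]
On the event $U\ge-s/2$, the inequality $\ln(1+y)\ge y/(1+y)$ gives
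\[
1-\Xi\le-\ln\Xi=U-N\ln\Big(1+\frac Us\Big)\le\frac{U(s+U-N)}{s+U}\le\frac2s\,|U|\,|N-s-U| .
\]
By Cauchy-Schwarz this event contributes at most $2r_2(1+r_2)$. Its complement has probability at most $\Prob(D_N>s/2)\le2r_1\le2r_2$.
\end{proof}

We next determine the size of the overlap. Laplace's method is not uniform near the critical tilt, so we estimate the integrals directly.

\begin{lemma}[size of the overlap]\label{Lem:overlap}
Let Assumption \ref{A1} hold and put $b:=h/\nu^2$. For small $\nu$ we have
\begin{equation}\label{overlap}
\eps\asymp\eps_+\asymp\frac1\mu\int_\R|\phi_0-\ind_{J_0}|\gamma\dd p\asymp e^{-b}\ln(2+b),
\end{equation}
and $\beta\ge c$ whenever $b\ge1$. This is uniform for $\sigma$ in compact subsets of $[0,\sigma^*)$, where moreover $\mu\asymp\nu\gamma(P_0)$ and $\eps\asymp\tau|\ln\nu|$. If $H'''\ne0$ at the maximizer of $H'$, then \eqref{overlap} and the bound for $\beta$ are uniform on $[0,\sigma^*)$, and $h\asymp(\sigma^*-\sigma)^{3/2}$.
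\end{lemma}

\begin{proof}
\step{Scales} Let $\omega:=Q_0-P_0$ and $g(y):=y(\omega+y)$, and let $\delta(p)$ be the distance from $p$ to the nearest critical point of $V$. In both ranges of $\sigma$ we have
\begin{equation}\label{shape}
|V'(p)|\asymp g(\delta(p)),\qquad P_1-Q_0\ge c .
\end{equation}
On compact subsets this is the non-degeneracy of the critical points. For $\sigma$ near $\sigma^*$ it follows from the interpolation formula $V'(p)=\frac12H'''(\xi)(p-P_0)(p-Q_0)$ in a fixed neighborhood of the maximizer of $H'$, and from $|V'|\ge c$ outside the translates of this neighborhood. In particular $h\asymp\omega^3$ and $\sigma^*-\sigma=\max V'\asymp\omega^2$. We define $a\in(0,\nu^{2/3}]$ by $a\,g(a)=\nu^2$. Then $b\asymp(\omega/a)^3/(1+\omega/a)$, so $\ln(2+b)\asymp\ln(2+\omega/a)$, and $b\ge1$ implies $\omega\ge ca$.

Put $I:=\eta\phi_1\gamma$ on $[P_0,Q_0]$ and $I:=\eta\phi_0\gamma$ on $(Q_0,P_1]$. Thus $I(p)$ is the integral of $q\mapsto e^{-|V(q)-V(p)|/\nu^2}$ between $p$ and the bottom of its well, and
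\begin{equation}\label{Iident}
\mu\eta\,\eps\le\int_{P_0}^{P_1}I,\qquad \mu\eta\,\eps_+=\int_{Q_0}^{P_1}I,\qquad
\eta\int_\R|\phi_0-\ind_{J_0}|\gamma=(1+\kappa)\int_{P_0}^{P_1}I .
\end{equation}

\step{Upper bounds} Suppose that no critical point lies strictly between $p$ and $q$. Then $\delta$ is concave on this segment, and on its middle third we have $3\delta\ge\max\{\delta(p),|q-p|\}$. Hence $|V(q)-V(p)|\ge c|q-p|\,g(\delta(p)+|q-p|)$. Integration over all such $q$ gives
\[
\int e^{-|V(q)-V(p)|/\nu^2}\dd q\le C\min\big\{a,\ \nu^2/g(\delta(p))\big\}.
\]
We conclude that $\eta\le Ca/\gamma(Q_0)$, that $\int_{J_0}\gamma\le Ca\gamma(P_0)$, and that
\[
\int_{P_0}^{P_1}I\le Ca^2+C\nu^2\int_a^\infty\frac{\dd y}{g(y)}\le Ca^2\ln(2+b).
\]
With the last identity in \eqref{Iident} this also gives $\mu\eta\le Ca^2e^b$.

\step{Lower bounds} Within distance $a$ of a critical point, $V$ varies by at most $C\nu^2$. This yields $\eta\asymp a/\gamma(Q_0)$ as well as
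\[
\phi_0(Q_0)\ge c,\qquad\phi_1(Q_0+a)\ge c,\qquad\phi_1(Q_0)\ge c\min\{1,\omega/a\},
\]
and hence the claim on $\beta$. It also yields $\phi_0\ge c$ on $[P_0-a,P_0]$ and thus $\mu\ge ca\gamma(P_0)$. Therefore $\mu\eta\asymp a^2e^b$ and $\mu\asymp a\gamma(P_0)$.

Let now $p=Q_0+y$ with $a\le y\le y_0:=\min\{\frac12(P_1-Q_0),\,2a+\omega\}$. Since $\nu^2/g(y)\le y$, we have $|V'|\le Cg(y)$ on $[p,p+\nu^2/g(y)]\subset[p,P_1]$, and so $I(p)\ge c\nu^2/g(y)\ge ca^2/y$. For small $\nu$ we have $y_0\ge2a$ and $y_0\ge c(2a+\omega)$, and hence
\[
\int_{Q_0+a}^{P_1}I\ge ca^2\ln(y_0/a)\ge ca^2\ln(2+b).
\]
The left hand side is at most $C\mu\eta\eps$ because $\phi_1\ge c$ on this interval. Together with \eqref{Iident} this proves \eqref{overlap}. On compact subsets of $[0,\sigma^*)$ we have $a\asymp\nu$, $b\asymp\nu^{-2}$ and $\tau\asymp e^{-b}$, which gives the remaining claims.
\end{proof}

\subsection{The hopping process}\label{S:hop}

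The generator of \eqref{SDE} is $\calL=\mu\eta\,\gamma^{-1}\partial_p(\gamma\,\partial_p)$, which is symmetric with respect to $\dd\Gamma:=\mu^{-1}\gamma\dd p$. Relative to $\Gamma$, the Dirichlet Green function of $-\calL$ on $(P_0,P_1)$ is
\begin{equation}\label{Green}
G(p,q)=\min\{\phi_1(p)\phi_0(q),\ \phi_0(p)\phi_1(q)\}.
\end{equation}
Let $T_0$ be the first time at which $X$ visits the lattice $\{P_j\}$, let $T_{k+1}$ be the first time after $T_k$ at which it visits a different lattice point, and let $Z_k$ be the index of the point visited at time $T_k$. Then $\Prob_p(Z_0=j)=\phi_j(p)$ and
\begin{equation}\label{transit}
\E_p[T_0;\,Z_0=j]\le\eps\,\phi_j(p)\qquad\text{for all }p\in\R,\ j\in\Z .
\end{equation}
Indeed, for $p\in[P_0,P_1]$ the left hand side is $\int G(p,\cdot)\phi_j\dd\Gamma$, and \eqref{Green} gives $G(p,\cdot)\phi_j\le\phi_j(p)\phi_0\phi_1$. In particular $\E_pT_0\le\eps$. By periodicity and the strong Markov property, the pairs $(T_k-T_{k-1},Z_k-Z_{k-1})$ are independent, identically distributed, and independent of $(T_0,Z_0)$.

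\begin{lemma}[law of a single hop]\label{Lem:hop}
Let $X_0=P_0$. Then $T_1$ and $Z_1$ are independent, and $\Prob(Z_1=1)=\E T_1=1/(1+\kappa)$. There are numbers $0<\lambda_0<\lambda_1<\ldots$ with
\begin{equation}\label{product}
\E e^{-sT_1}=\prod_{k\ge0}(1+s/\lambda_k)^{-1}\quad\text{for }s\ge0,\qquad\qquad\sum_{k\ge1}\lambda_k^{-1}\le\eps .
\end{equation}
\end{lemma}

\begin{proof}
The shift $u\mapsto u(\cdot+L)$ acts on the two-dimensional solution space of $\calL u=su$. Its determinant is $\kappa$, because Wronskians are multiples of $1/\gamma$. If $F(s)$ denotes its trace, the Cayley-Hamilton theorem gives $u(P_1)+\kappa u(P_{-1})=F(s)u(P_0)$ for every solution $u$. We apply this to the two solutions with boundary values $0$ and $1$ at $P_{\pm1}$ and find
\[
\E[e^{-sT_1};Z_1=1]=\frac1{F(s)},\qquad \E[e^{-sT_1};Z_1=-1]=\frac\kappa{F(s)}\qquad\text{for }s\ge0 .
\]
This proves the independence, $F(0)=1+\kappa$, and $F>0$ on $[0,\infty)$. The Green function on $(P_{-1},P_1)$ with pole $P_0$ is $\phi_0/(1+\kappa)$, and $\int\phi_0\dd\Gamma=1$ gives the value of $\E T_1$.

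The substitution $v=\sqrt\gamma\,u$ leads to a Hill equation with spectral parameter $-\tau s/\nu^2$ and discriminant $\kappa^{-1/2}F(s)$. We use the following classical facts \cite{Eas73,MW66}. The discriminant is entire of order $1/2$. Its zeros are real and simple, they lie in the interiors of the spectral bands, and each band contains exactly one. The $k$-th Dirichlet eigenvalue on a period lies in the closed gap between the $k$-th and the $(k+1)$-th band.

Hence $F$ has simple zeros $0>-\lambda_0>-\lambda_1>\ldots$, and for $k\ge1$ the number $\lambda_k$ exceeds the $k$-th Dirichlet eigenvalue $\lambda_k^{\rm D}$ of $-\calL$ on $(P_0,P_1)$. Hadamard's theorem gives the product formula, and Mercer's theorem gives $\sum_{k\ge1}1/\lambda_k^{\rm D}=\int G(p,p)\dd\Gamma=\eps$.
\end{proof}

We attach two indices to the particle. We put $Y_t:=Z_k$ for $T_k\le t<T_{k+1}$ and $Y_t:=Z_0$ for $t<T_0$, and we let $Y_t^+$ be the index of the first lattice point visited at or after time $t$. Given the path up to time $t$, the event $Y_t^+=j$ has probability $\phi_j(X_t)$. In particular $\Law(Y_t^+)=\widetilde m(t)$.

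\begin{proposition}[dynamics of the indices]\label{Prop:index}
If $\eps\le1/8$, then for every initial state and all $t\ge0$,
\[
\|\Law(Y_t)-\breve m(t)\|\le44\,\eps,\qquad \Prob(Y_t^+\ne Y_t)\le11\,\eps .
\]
\end{proposition}

\begin{proof}
Put $\lambda:=\lambda_0$. By \eqref{product}, the duration of a hop is distributed as a sum of independent exponential variables with rates $\lambda_0,\lambda_1,\ldots$ We can therefore write $T_k-T_{k-1}=(E_k+R_k)/\lambda$, where the $E_k$ are standard exponential variables, the $R_k\ge0$ are identically distributed, and all of them are independent of each other, of $T_0$, and of the walk $Z$. In the notation of Lemma \ref{Lem:Poisson},
\[
\lambda=(1+\kappa)(1+r_1),\qquad r_1\le\lambda\eps,\qquad r_2^2\le2r_1^2 .
\]
Since $\eps\le1/8$ and $\kappa\le1$, this implies $\lambda\le8/3$ and $r_2\le4\eps$.

\step{Number of hops} Suppose first that $X_0=P_i$. Then
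\[
\Prob(T_k\le t<T_{k+1})\ge\Prob\big(E_1+\ldots+E_k\le\lambda t-D_k<E_1+\ldots+E_{k+1}\big)=\E\,\pi_k(\lambda t-D_k).
\]
The distance of two probability measures is twice the mass of the positive part of their difference. By Lemma \ref{Lem:Poisson}, the law of the number of hops up to time $t$ is thus within $10r_2$ of the Poisson law with mean $(1+\kappa)t$. This number is independent of $Z$, and with the unit vector $e_i$ we have $e^{tA}e_i=\sum_k\pi_k((1+\kappa)t)\Law(Z_k)$. Hence $\|\Law(Y_t)-e^{tA}e_i\|\le40\eps$.

For a general initial state we condition on $(T_0,Z_0)$ and find that $\Law(Y_t)$ is within $40\eps$ of $\E[e^{(t-T_0)_+A}e_{Z_0}]$. This vector differs from $\E[e^{tA}e_{Z_0}]=\breve m(t)$ by at most $\|A\|\,\E T_0\le4\eps$.

\step{Particles in transit} For $k\ge1$, the density of $T_k$ at $s$ equals $\lambda\,\Prob(T_{k-1}+R_k/\lambda\le s<T_k)$. These events are disjoint for different $k$. The probability that $[t,t+2\eps]$ contains some $T_k$ with $k\ge1$ is therefore at most $2\lambda\eps$.

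On the event $Y_t^+\ne Y_t$ we have $T_0\le t$, and the next visit to the lattice is such a time $T_k$. By the Markov property and \eqref{transit}, the waiting time for this visit has mean at most $\eps$ conditionally on the event. It is thus at most $2\eps$ with conditional probability at least $1/2$. This gives $\Prob(Y_t^+\ne Y_t)\le4\lambda\eps\le11\eps$.
\end{proof}

\subsection{Error bounds from above and below}\label{S:bounds}

The next two results hold for all periodic potentials and all parameters. They show that the overlap is the approximation error for the substitute masses, up to universal factors.

\begin{proposition}[overlap bounds the error]\label{Prop:upper}
For every initial probability measure and all $t\ge0$,
\[
\|\widetilde m(t)-\breve m(t)\|\le66\,\eps,\qquad
\|m(t)-\breve m(t)\|\le\frac{44\,\eps}\beta+4\exp\Big(-\frac t{3\eps}\Big).
\]
The last term can be omitted if the initial state is concentrated on the points $P_j$.
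\end{proposition}

\begin{proof}
Both norms are at most $2$, so we can assume $\eps\le1/8$. The first bound then follows from Proposition \ref{Prop:index}. If $T_0\le t$ and $X_t\notin J_{Y_t}$, then $\phi_{Y_t}(X_t)\le1-\beta$, so $Y_t^+\ne Y_t$ has conditional probability at least $\beta$. Hence
\[
\Prob(X_t\notin J_{Y_t})\le\Prob(T_0>t)+11\eps/\beta .
\]
From $\sup_p\Prob_p(T_0>2\eps)\le1/2$ and the Markov property we get $\Prob(T_0>t)\le2e^{-t/(3\eps)}$, while $T_0=0$ for a start on the lattice. The claim follows because $\|m(t)-\Law(Y_t)\|\le2\Prob(X_t\notin J_{Y_t})$ and $\beta\le1/2$.
\end{proof}

\begin{proposition}[no master equation does better]\label{Prop:lower}
Let $\varrho(0)$ be the Dirac mass at $(x_0,P_0)$, let $(a_z)_{z\in\Z}$ be nonnegative and summable, and let $\widehat m$ solve
\begin{equation}\label{competitor}
\partial_t\widehat m_j-\Delta_x\widehat m_j=\sum_za_z(\widehat m_{j-z}-\widehat m_j),\qquad\widehat m(0)=m(0)=\widetilde m(0).
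\end{equation}
Then
\[
\int_0^\infty e^{-t}\|\widetilde m(t)-\widehat m(t)\|\dd t\ge\frac\eps{800},\qquad
\int_0^\infty e^{-t}\|m(t)-\widehat m(t)\|\dd t\ge\frac{\eps_+}{800}.
\]
\end{proposition}

\begin{proof}
The heat kernel factors out again. Let $\xi_j$ stand for either $\phi_j$ or $\ind_{J_j}$, and put
\[
w_j:=\E\int_0^\infty e^{-t}\xi_j(X_t)\dd t,\qquad\widehat w_j:=\int_0^\infty e^{-t}\widehat m_j(t)\dd t .
\]
\step{An inequality for random walks} Let $S_j$ be the hitting time of $j$ for the walk described by \eqref{competitor}. Then $\widehat w_j=\widehat w_0\,\E e^{-S_j}$. The first visit to $2$ after time $S_1$ occurs no earlier than $S_2$, so $\E e^{-S_2}\ge(\E e^{-S_1})^2$. Hence $\widehat w_1^2-\widehat w_0\widehat w_2\le0$.

\step{Violation by the diffusion} Let $S\ge T_1$ be the hitting time of $P_1$ for $X$, and put $\zeta:=\E e^{-S}$ and $v_j:=\E\int_0^Se^{-t}\xi_j(X_t)\dd t$. The strong Markov property gives $w_{j+1}=\zeta w_j+v_{j+1}$. Since $v_2=0$, we obtain
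\[
w_1^2-w_0w_2=w_1v_1 .
\]
Lemma \ref{Lem:hop} provides $e^{-1/(1+\kappa)}\le\E e^{-T_1}\le(1+\E T_1)^{-1}\le2/3$, and therefore
\[
\zeta\ge\frac{e^{-1/(1+\kappa)}}{1+\kappa}\ge\frac3{10},\qquad
w_{-1}+w_0+w_1\ge\E\int_0^{T_1}e^{-t}\dd t\ge\frac13 .
\]
Together with $w_1\ge\zeta w_0\ge\zeta^2w_{-1}$ this yields $w_1\ge1/47$.

Let $G_1$ be the Dirichlet Green function of $1-\calL$ on $(P_{-1},P_1)$ with pole $P_0$, relative to $\Gamma$. Then $G_1(p)=G_1(P_0)\,\E_p[e^{-T_0};Z_0=0]$, because both sides solve $\calL u=u$ off the lattice and agree on it. Jensen's inequality, \eqref{transit} and $\eps\le1$ give
\[
e^{-1}G_1(P_0)\,\phi_0\le G_1\le G_1(P_0)\,\phi_0 .
\]
Since $\int G_1\dd\Gamma=\E\int_0^{T_1}e^{-t}\dd t\ge1/3$, we have $G_1(P_0)\ge1/3$. Thus $v_1\ge\int G_1\xi_1\dd\Gamma\ge(3e)^{-1}\int\phi_0\xi_1\dd\Gamma$ and
\[
w_1^2-w_0w_2\ge\frac1{400}\int\phi_0\xi_1\dd\Gamma .
\]
The integral equals $\eps$ or $\eps_+$, respectively. The left hand side is $2$-Lipschitz on $[0,1]^3$ for the $\ell^1$-norm, so comparison with the first step proves the claim.
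\end{proof}

\subsection{The sharp error for small diffusivity}

\begin{theorem}[optimal approximation of the partial masses]\label{Thm:sharp}
Let Assumption \ref{A1} hold, let $\nu$ be small, and put $\eps_*:=e^{-h/\nu^2}\ln(2+h/\nu^2)$. Every solution of \eqref{PDE} satisfies
\[
\|\widetilde m(t)-\breve m(t)\|\le C\eps_*,\qquad\|m(t)-\breve m(t)\|\le C\eps_*+4e^{-ct/\eps_*}\qquad\text{for all }t\ge0 .
\]
For the Dirac datum at $(x_0,P_0)$, every model \eqref{competitor}, with rates that may depend on $\nu$ and $\sigma$, satisfies
\[
\int_0^\infty e^{-t}\|m(t)-\widehat m(t)\|\dd t\ge c\,\eps_* .
\]
These bounds are uniform for $\sigma$ in compact subsets of $[0,\sigma^*)$, where $\eps_*\asymp\tau|\ln\nu|$. If $H'''\ne0$ at the maximizer of $H'$, they are uniform on $[0,\sigma^*)$, and $\eps_*\to0$ is equivalent to $(\sigma^*-\sigma)\nu^{-4/3}\to\infty$.
\end{theorem}

\begin{proof}
We combine Lemma \ref{Lem:overlap} with Propositions \ref{Prop:upper} and \ref{Prop:lower}. For $h<\nu^2$ no bound on $\beta$ is needed, since then $\eps_*\ge c$ and the upper bounds are trivial.
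\end{proof}

The estimate \eqref{HN} is a consequence, now without conditions on the initial data. Indeed, for fixed $\sigma>0$, \eqref{overlap} and Laplace's method show that the Kramers time scale of \cite{HN18} is $\tau(1+O(\nu^2))$. Using it in \eqref{PDE} multiplies $A$ by $1+O(\nu^2)$. Dropping this factor and the terms with $\kappa$ changes $\breve m(t)$ by at most $C\nu^2t$, and it remains to integrate in time.

\section{Analysis for general periodic landscapes}\label{S:general}

We now fix $\sigma$, impose Assumption \ref{A2}, and take $\nu$ small. The $P_j$ are all local minima of $V$, of which there are finitely many per period, and $\ell:=|\ln\nu|$. Except in the statements of Theorem \ref{Thm:general} and Corollary \ref{Cor:density} we use the fast time, so that $X$ has the generator
\[
\calL_0:=\nu^2\Delta-\nabla V\cdot\nabla .
\]
We write $\op S_t$ for its semigroup on measures and $s_t(p,y)$ for its transition density. With $\gamma=e^{-V/\nu^2}$ we have the symmetry $\gamma(p)s_t(p,y)=\gamma(y)s_t(y,p)$.

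\subsection{Relaxation into the wells}

\begin{lemma}[relaxation in logarithmic time]\label{Lem:relax}
There is a constant $K$ such that the balls $B_j:=\{|p-P_j|\le K\nu\}$ and the hitting time $T_B$ of their union satisfy:
\begin{enumerate}
\item $\E_pT_B\le C\ell$ for all $p\in\R^d$.
\item $\Prob_p(|X_t-P_j|>R\nu)\le C(R^{-2}+\nu^2\ell^2)$ for $p\in B_j$, $R>0$ and $0\le t\le\ell^2$.
\item $s_t(p,y)\ge c\nu^{-d}$ for $p,y\in B_j$ and $1\le t\le\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Minima} There is $a>0$ such that $f:=|p-P_j|^2$ satisfies $\calL_0f\le2d\nu^2-2af$ in a ball of fixed radius around $P_j$. With $K^2:=2d/a$ we obtain
\begin{equation}\label{Lmin}
\calL_0\ln(f+\nu^2)\le-c\qquad\text{in this ball outside }B_j .
\end{equation}
Let $p\in B_j$ and let $\vartheta$ be the exit time from the fixed ball. Stopped at $\vartheta$, both $f(X_t)-2d\nu^2t$ and $e^{2at}(f(X_t)-d\nu^2/a)$ are supermartingales. The first gives $\Prob_p(\vartheta\le\ell^2)\le C\nu^2\ell^2$. The second is positive at time $\vartheta$ and gives $\E_p[f(X_t);t<\vartheta]\le C\nu^2$. This proves the second claim.

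In particular, for some fixed $R\ge K$ we have $|X_{t-1}-P_j|\le R\nu$ with probability at least $1/2$. In the variable $z=(p-P_j)/\nu$, the operator $\calL_0$ is the Laplacian plus a drift that is bounded on $|z|\le2R$ uniformly in $\nu$. Its Dirichlet heat kernel on this ball at time $1$ is therefore bounded below by a positive constant for arguments in $|z|\le R$, see \cite{Aro68}. The third claim follows from the Markov property.

\step{Other critical points} Let $Q$ be a critical point that is not a minimum. We use orthonormal coordinates $(p_{\rm u},p_{\rm s})$ centered at $Q$ along the negative and positive eigenspaces of the Hessian. The local stable manifold of $\dot p=-\nabla V$ is a smooth graph $p_{\rm u}=g(p_{\rm s})$ with $g(0)=0$ and $Dg(0)=0$. Put $y:=p_{\rm u}-g(p_{\rm s})$. Invariance of the manifold implies $-(\nabla V\cdot\nabla)y=N(p)y$ with a smooth matrix $N$, and $N(Q)$ is positive definite. Hence $f:=|y|^2$ satisfies $\calL_0f\ge c(f+\nu^2)$ and $|\nabla f|^2\le Cf$ in a fixed neighborhood of $Q$. For a large constant $K_0$ we find there
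\begin{equation}\label{Lsaddle}
\calL_0\big(-\ln(f+K_0\nu^2)\big)\le-\frac{c(f+\nu^2)-Cf/K_0}{f+K_0\nu^2}\le-c' .
\end{equation}

\step{A global Lyapunov function} The functions in \eqref{Lmin} and \eqref{Lsaddle} are $O(\ell)$ and their gradients are $O(1/\nu)$. We multiply them by fixed cutoff functions with disjoint supports and add them to a periodic function $U_0$. There is then a fixed neighborhood $O$ of the critical set with $\calL_0U_0\le-c$ on $O\setminus\bigcup B_j$ and $\calL_0U_0\le C\ell$ outside $O$. By Assumption \ref{A2} we have $\calL_0\Phi\le C\nu^2$ everywhere and $\calL_0\Phi\le-c$ outside $O$. For a large constant $C_1$, the function $U:=U_0+C_1\ell\,\Phi$ thus satisfies $|U|\le C\ell$ and $\calL_0U\le-c$ outside $\bigcup B_j$. Dynkin's formula gives the first claim.
\end{proof}

\subsection{Weights and local equilibria}\label{S:equi}

For $d>1$ the process does not hit points, so we need other weights. We fix a smooth function $0\le\chi_*\le1$, not identically zero and supported in the unit ball. With $\chi_j(p):=\chi_*((p-P_j)/(K\nu))$ and $\chi:=\sum_j\chi_j$ we define
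\[
\varphi_j(p):=\E_p\int_0^\infty\chi_j(X_t)\exp\Big(-\int_0^t\chi(X_s)\dd s\Big)\dd t .
\]
This is the probability that a particle killed at rate $\chi$ dies in $B_j$. The $\varphi_j$ are smooth and positive, and
\begin{equation}\label{soft}
\calL_0\varphi_j=\chi\varphi_j-\chi_j,\qquad\sum_j\varphi_j=1,
\end{equation}
where the second identity holds because $X$ is ergodic on the torus. By Dini's theorem the series converges locally uniformly, so periodicity implies that each $\varphi_j$ vanishes at infinity. With $\Lambda_i:=\max_{B_i}(1-\varphi_i)$ and $\Lambda:=\max_i\Lambda_i$ we infer from \eqref{soft} that
\begin{equation}\label{softbounds}
\calL_0\varphi_i\ge-\Lambda_i\ind_{B_i},\qquad\sum_j|\calL_0\varphi_j|\le2\Lambda .
\end{equation}
The local equilibria are the truncated Gibbs densities
\[
q_i:=\frac{u_i\gamma}{\int u_i\gamma\dd p},\qquad u_i:=(2\varphi_i-1)_+ ,
\]
which live on the bounded and disjoint sets $\{\varphi_i>1/2\}$. We finally define the fluxes, the escape rates, and the time scale by
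\begin{equation}\label{flux}
\bar k_{ij}:=\int\chi_i\varphi_jq_i\dd p\quad(j\ne i),\qquad\tau_i:=\sum_{j\ne i}\bar k_{ij},\qquad\tau:=\max_i\tau_i .
\end{equation}
Let $h_i>0$ be the infimum of $\max V-V(P_i)$ over all paths from $P_i$ to another local minimum.

\begin{proposition}[properties of the local equilibria]\label{Prop:equi}
There are $\alpha\in(0,1)$, independent of $\nu$, and $t_0\asymp\ell$ such that the following statements hold.
\begin{enumerate}
\item We have $\tau_i\asymp\Lambda_i$, and $\nu^2\ln\tau_i\to-h_i$ as $\nu\to0$.
\item We have $\calL_0^*q_i+4\Lambda_iq_i\ge0$ in the sense of distributions.
\item There are measurable $c_j\ge0$ with $\sum_jc_j=1$ and $c_j(P_j)=1$ such that $s_{t_0}(p,\cdot)\ge\alpha\sum_jc_j(p)\,q_j$ for all $p$.
\item We have $\int(1-\varphi_i)q_i\dd p\le C\ell\Lambda_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Upper bound for $\Lambda_i$} On the ball of radius $2K\nu$ around $P_i$, the positive function $v=1-\varphi_i$ solves $\calL_0v=\chi_iv$. Harnack's inequality in the variable $(p-P_i)/\nu$ gives
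\begin{equation}\label{Harnack}
1-\varphi_i\asymp\Lambda_i\quad\text{on }B_i,
\end{equation}
and we also have $\gamma\asymp\gamma(P_i)$ there. Let $\Omega\supset B_i$ be a bounded smooth domain that meets no other ball, and let $\varphi$ minimize $\int_\Omega(\nu^2|\nabla\varphi|^2+\chi_i(1-\varphi)^2)\gamma$ in $H^1_0(\Omega)$. In $\Omega$ it solves the same equation as $\varphi_i$, so $\varphi\le\varphi_i$ by comparison. Testing this equation with $\varphi\gamma$ shows that the minimum equals $\int\chi_i(1-\varphi)\gamma$. With \eqref{Harnack} we conclude
\begin{equation}\label{variational}
\Lambda_i\le\frac{C\nu^{2-d}}{\gamma(P_i)}\int_\Omega|\nabla\theta|^2\gamma\dd p
\qquad\text{for all }\theta\in H^1_0(\Omega)\text{ with }\theta=1\text{ on }B_i .
\end{equation}
Let $0<h''<h'<h_i$ be such that $V(P_i)+h'$ is a regular value, and let $\Omega$ be the component of $\{V<V(P_i)+h'\}$ that contains $P_i$. Its closure contains no other local minimum.

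To see that $\Omega$ is bounded, note that $\Phi$ decreases along $\dot p=-\nabla V$, and does so at a rate bounded below outside small disjoint balls around the critical points. Forward orbits therefore have uniformly bounded diameter and converge to critical points. Almost all of them converge to minima, and $\Omega$ is forward invariant. So almost every point of $\Omega$ flows to $P_i$ and lies within a fixed distance of it.

The choice $\theta=\min\{1,(V(P_i)+h'-V)/(h'-h'')\}$ in \eqref{variational} and the limit $h''\to h_i$ now give $\limsup\nu^2\ln\Lambda_i\le-h_i$. In particular we can assume $\Lambda\le1/8$, so that $u_i\ge1/2$ on $B_i$ and $u_i=0$ on all other balls.

\step{Differential inequality} Kato's inequality and \eqref{softbounds} give
\[
\calL_0u_i\ge2\cdot\ind_{\{u_i>0\}}\calL_0\varphi_i\ge-2\Lambda_i\ind_{B_i}\ge-4\Lambda_iu_i ,
\]
and the second claim follows from $\calL_0^*(u_i\gamma)=\gamma\calL_0u_i$.

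\step{Doeblin condition} By Lemma \ref{Lem:relax} there is $t_1\asymp\ell$ such that the numbers
\[
\tilde c_j(p):=\Prob_p(T_B\le t_1-1,\ X_{T_B}\in B_j)
\]
have sum at least $7/8$ for every $p$. The same lemma and the strong Markov property give
\begin{equation}\label{entry}
s_{t_1}(p,p')\ge c\nu^{-d}\tilde c_j(p)\qquad\text{for }p\in\R^d,\ p'\in B_j .
\end{equation}
If $u_j(y)>0$, then $\frac12<\varphi_j(y)=\E_y\varphi_j(X_{T_B})\le\tilde c_j(y)+\frac18+\Lambda$, and hence $\tilde c_j(y)\ge1/4$. By symmetry of the kernel, \eqref{entry} turns into
\[
s_{t_1}(p',y)\ge c\nu^{-d}\gamma(y)/\gamma(P_j)\qquad\text{for }p'\in B_j\text{ and }u_j(y)>0 .
\]
Integration in $y$ shows $\int u_j\gamma\le C\nu^d\gamma(P_j)$, and the reverse bound holds because $u_j\ge1/2$ on $B_j$. Consequently $q_j\asymp\nu^{-d}$ on $B_j$, which with \eqref{Harnack} proves $\tau_j\asymp\Lambda_j$. Moreover $s_{t_1}(p',\cdot)\ge cq_j$ for $p'\in B_j$. Combining this with \eqref{entry} in the Chapman-Kolmogorov equation, we obtain the third claim with $t_0:=2t_1$ and $c_j:=\tilde c_j/\sum_i\tilde c_i$. The fourth claim follows from the third and \eqref{softbounds}, since
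\[
\alpha\int(1-\varphi_i)q_i\dd p\le\E_{P_i}\big[1-\varphi_i(X_{t_0})\big]\le\Lambda_i(1+t_0).
\]

\step{Lower bound for $\Lambda_i$} For $h'>h_i$ there is a bounded, smooth and connected domain that contains $P_i$ and another minimum and on which $V\le V(P_i)+h'$. By Poincar\'e's inequality, the integral of $|\nabla u_i|^2$ over this domain is at least $c\nu^d$. Testing \eqref{soft} with $u_i\gamma$ gives
\[
\nu^2\int|\nabla u_i|^2\gamma\dd p=2\int\chi_i(1-\varphi_i)u_i\gamma\dd p\le C\nu^d\gamma(P_i)\Lambda_i .
\]
Thus $\Lambda_i\ge c\nu^2e^{-h'/\nu^2}$, and the first claim is complete.
\end{proof}

Since $\alpha q_j\le s_{t_0}(P_j,\cdot)$, the second part of Lemma \ref{Lem:relax} shows that $q_j$ is a peak of width $O(\nu)$ at $P_j$.

\subsection{Effective dynamics for all times}

\begin{theorem}[one master equation for all time scales]\label{Thm:general}
Let Assumption \ref{A2} hold, let $\nu$ be small, and define $\tau$ by \eqref{flux}. There are rates $k_{ij}\ge0$, invariant under the translations in $L\Z^d$, with
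\begin{equation}\label{rates}
\sum_{j\ne i}|k_{ij}-\bar k_{ij}|\le C\tau|\ln\nu|\,\tau_i\qquad\text{for all }i
\end{equation}
and with the following property. Let $\varrho$ solve \eqref{PDE} for any initial probability measure, and let $\breve m$ solve
\[
\partial_t\breve m_j-\Delta_x\breve m_j=\frac1\tau\sum_{i\ne j}\big(k_{ij}\breve m_i-k_{ji}\breve m_j\big),
\qquad\breve m_j(0)=\int\varphi_j\,\varrho(0)\dd p .
\]
Then
\[
\Big\|\varrho(t)-\sum_j\breve m_j(t)\,q_j\Big\|\le C\tau|\ln\nu|+C\exp\Big(-\frac{c\,t}{\tau|\ln\nu|}\Big)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
\step{Splitting of the semigroup} For summable sequences $a$ and finite measures $\omega$ we put
\[
\op Ea:=\sum_ja_jq_j,\qquad(\op C\omega)_j:=\int c_j\dd\omega,\qquad(\op M\omega)_j:=\int\varphi_j\dd\omega .
\]
These operators preserve positivity and mass. By Proposition \ref{Prop:equi}, $\op N:=\op S_{t_0}-\alpha\op E\op C$ is positive and multiplies the mass by $1-\alpha$. Hence $\op W_g:=\alpha\op C\op N^{g-1}$ is positive and multiplies the mass by $\alpha(1-\alpha)^{g-1}$, and
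\[
\op W:=\sum_{g\ge1}\op W_g=\alpha\op C(1-\op N)^{-1}
\]
preserves the mass. Iterating the definition of $\op N$ we find
\begin{equation}\label{split}
\op S_t=\sum_{g=1}^{g_t}\op S_{t-gt_0}\op E\op W_g+\op S_{t-g_tt_0}\op N^{g_t},\qquad g_t:=\lfloor t/t_0\rfloor .
\end{equation}
Put $\lambda:=4\Lambda$ and $\widehat q_i:=q_i+\lambda^{-1}\calL_0^*q_i$. This is a nonnegative distribution with compact support and total mass one, and thus a probability measure. From $\partial_t\op S_tq_i=\lambda\op S_t(\widehat q_i-q_i)$ we get
\begin{equation}\label{Duhamel}
\op S_tq_i=e^{-\lambda t}q_i+\int_0^t\lambda e^{-\lambda s}\op S_{t-s}\widehat q_i\dd s .
\end{equation}

\step{Definition of the rates} Let $(Z_k,G_k)$ be the Markov chain that moves from $Z_k=i$ to $(Z_{k+1},G_{k+1})=(j,g)$ with probability $(\op W_g\widehat q_i)_j$. Whatever the past, $G_{k+1}=g$ has conditional probability $\alpha(1-\alpha)^{g-1}$. The delays $R_k:=\lambda t_0G_k$, $k\ge1$, are therefore independent and identically distributed, although they may be correlated with $Z$. In the notation of Lemma \ref{Lem:Poisson} we have $r_1\le r_2\le C\ell\Lambda$. We define
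\[
k_{ij}:=\frac\lambda{1+r_1}(\op W\widehat q_i)_j\qquad\text{for }j\ne i,
\]
and denote by $\op K$ the generator of the master equation with these rates. All objects are invariant under lattice translations, and
\begin{equation}\label{uniformization}
\|\op K\|\le2\lambda,\qquad
\op Ee^{t\op K}e_i=\sum_{k\ge0}\pi_k\Big(\frac{\lambda t}{1+r_1}\Big)\E_i\big[q_{Z_k}\big].
\end{equation}

\step{Start in a local equilibrium} With the convention $\op S_t=0$ for $t<0$, \eqref{split} and \eqref{Duhamel} imply
\[
\op S_tq_i\ge\pi_0(\lambda t)q_i+\int_0^\infty\lambda e^{-\lambda s}\,\E_i\big[\op S_{t-s-t_0G_1}q_{Z_1}\big]\dd s .
\]
We iterate this inequality and use $\int_0^\infty e^{-s}\pi_k(y-s)\dd s=\pi_{k+1}(y)$. By induction on the number of terms,
\[
\op S_tq_i\ge\sum_{k\ge0}\E_i\big[\pi_k(\lambda t-D_k)\,q_{Z_k}\big].
\]
In view of \eqref{uniformization}, the probability measures $\op S_tq_i$ and $\op Ee^{t\op K}e_i$ both dominate
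\[
\sum_{k\ge0}\E_i\Big[\min\Big\{\pi_k\Big(\frac{\lambda t}{1+r_1}\Big),\,\pi_k(\lambda t-D_k)\Big\}\,q_{Z_k}\Big].
\]
The mass of this measure does not involve $Z$ and is at least $1-5r_2$ by Lemma \ref{Lem:Poisson}. Hence
\begin{equation}\label{intertwine}
\|\op S_t\op E-\op Ee^{t\op K}\|\le10\,r_2\le C\ell\Lambda\qquad\text{for all }t\ge0 .
\end{equation}

\step{Arbitrary initial data} We insert \eqref{intertwine} into \eqref{split} and use $\|e^{(t-gt_0)\op K}-e^{t\op K}\|\le2\lambda gt_0$. This gives
\[
\|\op S_t-\op Ee^{t\op K}\op W\|\le10\,r_2+2r_1+2(1-\alpha)^{g_t}.
\]
By \eqref{softbounds} we have $\|\op M\op S_{t_0}-\op M\|\le2\Lambda t_0$, and the last part of Proposition \ref{Prop:equi} gives $\|\op M\op E-1\|\le C\ell\Lambda$. Since $\op M\op S_{t_0}=\alpha\op M\op E\op C+\op M\op N$, it follows that $\|\op M(1-\op N)-\alpha\op C\|\le C\ell\Lambda$. Multiplication by $(1-\op N)^{-1}$, which has norm $1/\alpha$, yields
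\begin{equation}\label{MW}
\|\op M-\op W\|\le C\ell\Lambda .
\end{equation}
We arrive at
\begin{equation}\label{fast}
\|\op S_t-\op Ee^{t\op K}\op M\|\le C\ell\Lambda+Ce^{-ct/\ell}.
\end{equation}
As $\Lambda\asymp\tau$, this is the asserted error bound after replacing $t$ by $t/\tau$ and restoring $x$ as in \S\ref{S:prelim}.

\step{Identification of the rates} For $j\ne i$ we have $(\op M\calL_0^*q_i)_j=\int q_i\calL_0\varphi_j=\bar k_{ij}$, because $q_i$ vanishes on all balls except $B_i$. Therefore
\begin{equation}\label{ratediff}
(1+r_1)k_{ij}-\bar k_{ij}=\lambda(\op Wq_i)_j+\big((\op W-\op M)\calL_0^*q_i\big)_j .
\end{equation}
The measure $\calL_0^*q_i\ge-4\Lambda_iq_i$ has total mass zero and hence norm at most $8\Lambda_i$. By \eqref{MW}, the last term in \eqref{ratediff} thus has $\ell^1$-norm at most $C\ell\Lambda\Lambda_i$.

For the other term we consider the positive measure $\omega:=(1-\op N)^{-1}q_i$. It has mass $1/\alpha$ and satisfies $\op S_{t_0}\omega-\omega=\op E\op Wq_i-q_i$. We integrate $\varphi_i$ against this identity and use \eqref{softbounds} and Proposition \ref{Prop:equi} to get
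\[
\int\varphi_i\,\op E\op Wq_i\dd p\ge\int\varphi_iq_i\dd p-\frac{\Lambda_it_0}\alpha\ge1-C\ell\Lambda_i .
\]
For $j\ne i$ we have $\varphi_i\le1/2$ on the support of $q_j$, so the left hand side is at most $1-\frac12\sum_{j\ne i}(\op Wq_i)_j$. This sum is therefore at most $C\ell\Lambda_i$. Now \eqref{rates} follows from \eqref{ratediff}, $r_1\le C\ell\Lambda$, and $\Lambda_i\asymp\tau_i$.
\end{proof}

We finally return to one well per period and combine the estimate for the density with the explicit rates from \S\ref{S:scalar}.

\begin{corollary}[approximation of the density by the explicit model]\label{Cor:density}
Let Assumption \ref{A1} hold with fixed $\sigma$, and define $\tau$ and $\breve m$ by \eqref{tau} and \eqref{lattice}. Then \eqref{main} holds for small $\nu$ and every initial probability measure.
\end{corollary}

\begin{proof}
Lemma \ref{Lem:overlap} gives $\tau\asymp\nu/(\eta\gamma(P_0))$, so the definition of $\phi_j$ implies $1-\phi_j\le C\tau$ on $B_j$. We can thus apply \eqref{variational} with $\Omega=\{\phi_0>1/4\}$ and $\theta=\min\{1,2\phi_0-1/2\}$. Since $\int|\phi_0'|^2\gamma=(1+\kappa)/\eta$, we obtain $\Lambda\le C\tau$.

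It follows that $|\varphi_0-\phi_0|\le C\tau$ on all balls, and then everywhere, because both functions solve $\calL_0u=0$ between the balls. Hence $1-u_0\le2(1-\phi_0)+C\tau$ on $J_0$. Outside $J_0$ we have $u_0\le4\phi_0$, since $u_0>0$ implies $\phi_0\ge1/4$. By \eqref{overlap} this gives $\int|u_0-\ind_{J_0}|\gamma\le C\mu\tau\ell$, and therefore $\|q_j-\gamma_j\|\le C\tau\ell$.

Let $\mathcal R(t)$ denote the right hand side of \eqref{main}, with suitable constants. By \eqref{fast} there are coefficients $a_j(t)$ with $\|\varrho(t)-\sum_ja_j(t)\gamma_j\|\le\mathcal R(t)$. Integration over the wells gives $\|m(t)-a(t)\|\le\mathcal R(t)$, and Theorem \ref{Thm:sharp} gives $\|m(t)-\breve m(t)\|\le\mathcal R(t)$. The triangle inequality finishes the proof.
\end{proof}

\end{document}
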